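\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setenumerate{label={\normalfont(\roman*)},itemsep=0pt}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\M}{\mathbb R^{2\times2}}
\newcommand{\D}{\mathrm D}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\pb}{\bar\partial}
\newcommand{\qc}{\mathrm{qc}}
\newcommand{\rc}{\mathrm{rc}}
\newcommand{\pc}{\mathrm{pc}}

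\title{\textbf{Quasiconvex relaxation in planar\\ multi-slip crystal plasticity}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the quasiconvex envelope of the energy of a planar rigid-plastic crystal with finitely many slip systems and linear dissipation. It equals the rank-one convex envelope and is strictly larger than the polyconvex one. For two orthogonal systems this closes the gap left by Albin, Conti and Dolzmann in 2009. The lower bound comes from a non-convex obstacle problem for the Cauchy--Riemann operator.
\end{abstract}

\section{Introduction}

Fix a set $\Sigma\subset\R^2$ of $N\geq2$ pairwise non-parallel unit vectors, and consider the energy density $W\colon\M\to[0,\infty]$ given by
\begin{equation}\label{eq:W}
W(F)\equiv
\begin{cases}
|\gamma|&\text{if }F=Q(\mathrm{Id}+\gamma\, s\otimes s^\perp)\text{ with }Q\in\mathrm{SO}(2),\ s\in\Sigma,\ \gamma\in\R,\\
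+\infty&\text{otherwise}.
\end{cases}
\end{equation}
It describes an elastically rigid crystal in which each point slips along one of the directions in $\Sigma$, at a cost equal to the amount of slip \cite{ACD,CHM,CT,OR}. The macroscopic behaviour of the crystal is governed by the quasiconvex envelope $W^\qc$, the supremum of all quasiconvex functions $U\colon\M\to\R$ with $U\leq W$. This lies between the polyconvex envelope $W^\pc$ and the rank-one convex envelope $W^\rc$.

The vectors in $\Sigma\cup(-\Sigma)$ cut the unit circle into arcs. To an arc with endpoints $s,s'$ we associate the \emph{gap}
\[
G(s,s')\equiv\{F:\det F=1,\ |Fs|>1,\ |Fs'|>1,\ Fs\cdot Fs'<0\}.
\]
Opposite arcs give the same gap. The $N$ gaps partition the set of unimodular matrices which stretch every slip direction, see Lemma~\ref{lem:gaps}. We determine $W^\qc$ everywhere:

\begin{theorem}\label{thm:main}
We have $W^\qc=W^\rc=V$, where $V$ is defined as follows.
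\begin{enumerate}
\item If $\det F\neq1$, then $V(F)=+\infty$.
\item If $\det F=1$ and $|Fs|\leq1$ for some $s\in\Sigma$, then $V(F)=\sqrt{|F|^2-2}$.
\item If $F\in G(s,s')$, let $\theta\in(0,\pi)$ be the angle between $s$ and $s'$, and set $d=\sin\theta$ and $\alpha=\min\{|Fs|,|Fs'|\}$. Then
\begin{equation}\label{eq:V}
V(F)=2\max\{\cot\theta,0\}+\int_1^\alpha\frac{2t^2\dd t}{d\sqrt{t^4-d^2}}
+\frac{|Fs\cdot Fs'|-\sqrt{\alpha^4-d^2}}{d\,\alpha}.
\end{equation}
\end{enumerate}
\end{theorem}

The new content of Theorem~\ref{thm:main} is the lower bound for $W^\qc$ in the gaps. Part (ii) goes back to Conti and Theil \cite{CT}, who solved the problem for a single slip system, where simple laminates are optimal. Albin, Conti and Dolzmann \cite{ACD} then treated two orthogonal systems. They discovered that $W^\rc$ is given by laminates of infinite order, and they computed both $W^\rc$ and $W^\pc$. These two functions do not agree, although they differ by less than $2\%$, and so $W^\qc$ was left undetermined. Theorem~\ref{thm:main} shows that their upper bound is the right one:

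\begin{corollary}\label{cor:orthogonal}
Let $\Sigma=\{e_1,e_2\}$, $\det F=1$ and $\alpha=\min\{|Fe_1|,|Fe_2|\}>1$. Then
\[
W^\qc(F)=W^\rc(F)=\int_1^\alpha\frac{2t^2\dd t}{\sqrt{t^4-1}}+\frac{|Fe_1\cdot Fe_2|-\sqrt{\alpha^4-1}}{\alpha}.
\]
\end{corollary}

For every $\Sigma$, it follows that no microstructure has less energy than the best laminates:

\begin{corollary}\label{cor:cell}
Let $\Omega\subset\R^2$ be a bounded Lipschitz domain and let $u\colon\overline\Omega\to\R^2$ be Lipschitz, with $u(x)=Fx$ on $\p\Omega$. Then
\[
\int_\Omega W(\D u)\dd x\geq\int_\Omega V(\D u)\dd x\geq|\Omega|\,V(F).
\]
\end{corollary}

In particular, $V$ remains a lower bound for $W^\qc$ under the conventions which allow infinite-valued quasiconvex minorants, as in \cite{ACD}, or which define the envelope by a cell formula. Whatever the slip directions, this bound is out of reach of polyconvexity:

\begin{corollary}\label{cor:pc}
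If $F\in G(s,s')$ and $|Fs|=|Fs'|$, then $W^\pc(F)<W^\qc(F)$.
\end{corollary}

Models with hardening, in which $\gamma^2$ replaces $|\gamma|$, are studied in \cite{CD,CDK,IS}. Our results do not cover them.

\medskip

Let us outline the argument for two orthogonal systems, which we place along the diagonals of the plane. Write $A_-$ for the anticonformal part of a matrix $A$ and put $P_r=\operatorname{diag}(e^r,e^{-r})$. The rank-one convex envelope is tangent to a family of frame-indifferent polyconvex functions
\[
f_r(A)=\frac{2\,|(AP_r)_-|}{\sqrt{\cosh2r}}-\lambda_r(1+\det A),\qquad r\geq0,
\]
for suitable constants $\lambda_r$. For each $A$ in the gap containing the matrices $P_r$ there is $r_1$ with $V(A)=f_{r_1}(A)$. The difficulty is that $f_0\leq W$, whereas $f_{r_1}\leq W$ fails.

The set where $f_r$ increases with $r$ falls into two pieces $E_r^+$ and $E_r^-$, which are separated by the hypersurface $\{|(AP_r)_-|=\sinh2r\}$. The piece $E_r^+$ never meets $\{W<\infty\}$, so we may let $f_r$ increase there at no cost. This leads to the functions
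\[
\Phi_r\equiv f_r+\int_r^{r_1}1_{E_t^+}\,\p_tf_t\dd t,
\]
which connect $\Phi_0\leq W$ to the polyconvex function $\Phi_{r_1}=f_{r_1}$. As $r$ grows, $\Phi_r$ increases only on $E_r^-$. We prove that test maps gain nothing by entering $E_r^-$: any test map can be pushed to the outer side of the separating hypersurface, at an arbitrarily small cost in energy. Hence $r\mapsto\Phi_r^\qc(A)$ is non-increasing, and
\[
W^\qc(A)\geq\Phi_0^\qc(A)\geq\Phi_{r_1}^\qc(A)=V(A).
\]

The main analytic step is thus to modify a map $u$ so that $|\pb u|>p$ everywhere, without increasing $\int|\pb u|$, and essentially only at points where the new map has $|\pb u|\approx p$. For real-valued data the analogous task is an obstacle problem for the Laplacian, known as partial balayage \cite{GS}. Here the constraint is not convex, and the phase of $\pb u$ has to move together with its modulus. We achieve this by adding to $u$ the map $\p Z/|Z|^2$, where $Z$ is a nowhere vanishing solution of
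\[
\pb\Bigl(\frac{\p Z}{|Z|^2}\Bigr)=p\frac{Z}{|Z|}+\e Z-\pb u .
\]

\medskip

The idea of switching from one polyconvex function to another on only one piece of the set where the second is larger is due to \v Sver\'ak \cite{Sverak} and Sz\'ekelyhidi \cite{Szekelyhidi}, see also \cite{FS}. Guerra \cite{Guerra} proved that Sz\'ekelyhidi's separating functions are quasiconvex on symmetric matrices. The model case was then settled on all of $\M$ in \cite{Agazzi}, by truncating one row of the gradient to a convex set, and an extension to all separating functions is announced there. Integrals of such functions over a parameter appear in \cite{BMS} and are quasiconvex term by term. That route is not available here, since the terms $1_{E_t^+}\p_tf_t$ are not even rank-one convex. Theorem~\ref{thm:main} provides a new family of cases in which rank-one convexity and quasiconvexity agree while polyconvexity fails; it does not decide Morrey's problem \cite{Morrey} in $\M$.

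\subsection*{Notation}

We identify $\R^2$ with $\C$ and write $Az=A_+z+A_-\bar z$. With $|A|$ the Euclidean norm,
\[
\det A=|A_+|^2-|A_-|^2,\qquad |A|^2-2\det A=4|A_-|^2 .
\]
Thus $W(F)<\infty$ exactly when $\det F=1$ and $|Fs|=1$ for some $s\in\Sigma$, and then $W(F)=2|F_-|$. We write $\p=\p_z$ and $\pb=\p_{\bar z}$, so that $(\D u)_+=\p u$ and $(\D u)_-=\pb u$. The torus is $\T=\R^2/\mathbb Z^2$, and integrals without a domain are taken over $\T$. The letter $K$ denotes constants which may change from line to line.

A continuous $U\colon\M\to\R$ is quasiconvex if $U(A)\leq\int U(A+\D\varphi)$ for all $A$ and all $\varphi\in C^\infty(\T;\R^2)$. We use the following facts from \cite[Chapters 5 and 6]{Dacorogna}. Finite polyconvex functions are quasiconvex, and finite quasiconvex functions are rank-one convex. Quasiconvexity does not depend on the domain of the test functions, and it is preserved under $A\mapsto AT$ for invertible $T$. If $\Phi\colon\M\to\R$ is continuous and has a quasiconvex minorant, then $\Phi^\qc$ is quasiconvex and
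\begin{equation}\label{eq:dacorogna}
\Phi^\qc(A)=\inf_{\varphi\in C^\infty(\T;\R^2)}\int\Phi(A+\D\varphi).
\end{equation}
Finally, $W^\rc$ is the supremum of the rank-one convex functions $U\colon\M\to(-\infty,\infty]$ below $W$, and $W^\pc$ is the supremum of the affine functions of $(F,\det F)$ below $W$.

\section{A reverse obstacle problem}
\label{sec:obstacle}

This section is devoted to the following comparison principle. It says that, for a certain class of integrands, the region $\{|A_-|\leq p\}$ has no influence on the quasiconvex envelope outside it.

\begin{proposition}\label{prop:comparison}
Let $p\geq0$, $k>0$ and $k_0,k_1\in\R$, and let
\[
\Phi(A)=k|A_-|+k_1\det A+k_0+R(A),
\]
where $R$ is continuous, $0\leq R(A)\leq K(1+|A|^2)$, and $R=0$ on $\{|A_-|\leq p\}$. If $U\colon\M\to\R$ is quasiconvex and $U\leq\Phi$ on $\{|A_-|>p\}$, then $U\leq\Phi^\qc$ on $\{|A_-|>p\}$.
\end{proposition}

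Throughout the section we fix $h\in C^\infty(\T;\C)$ with $|\int h|>p$, and we put $M=\|h\|_{L^\infty}$. For $\e>0$ we look for $Z=e^\zeta$, where $\zeta=\rho+i\psi\in C^\infty(\T;\C)$, such that
\begin{equation}\label{eq:Z}
h+\pb v=g,\qquad\text{where}\quad
v\equiv\frac{\p Z}{|Z|^2}=\frac{\p\zeta}{\bar Z},\quad
\sigma\equiv e^{i\psi},\quad
g\equiv(p+\e|Z|)\,\sigma .
\end{equation}
Since $\bar Z\,\pb v=\frac14\Delta\zeta-|\p\zeta|^2$, this is the semilinear system
\begin{align}
\tfrac14\Delta\rho&=|\p\zeta|^2+e^\rho\bigl(|g|-\Re(\bar\sigma h)\bigr),\label{eq:rho}\\
\tfrac14\Delta\psi&=-e^\rho\Im(\bar\sigma h),\label{eq:psi}
\end{align}
in which $4|\p\zeta|^2=|\nabla\rho|^2+|\nabla\psi|^2+2(\p_1\rho\,\p_2\psi-\p_2\rho\,\p_1\psi)$.

We first record two properties of any solution.

\begin{lemma}\label{lem:basic}
Let $Z$ solve \eqref{eq:Z}. Then $p<|g|\leq M$. Moreover, if $\chi$ is a smooth real function of $\rho$, then
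\begin{equation}\label{eq:energy}
\int\chi\bigl(|g|-\Re(\bar\sigma h)\bigr)+\frac14\int\chi e^{-\rho}|\nabla\psi|^2=-\Re\int\bar\sigma v\,\pb\chi .
\end{equation}
\end{lemma}

\begin{proof}
At a maximum point of $\rho$, equation \eqref{eq:rho} gives $|g|\leq\Re(\bar\sigma h)\leq M$, and $|g|$ is largest at that point. Next, multiply $g-h=\pb v$ by $\chi\bar\sigma$ and integrate by parts. As $\bar\sigma v=e^{-\rho}\p\zeta$, we get
\[
\int\chi\bigl(|g|-\bar\sigma h\bigr)=-\int\bar\sigma v\,\pb\chi+i\int\chi e^{-\rho}\,\p\zeta\,\pb\psi .
\]
We have
\[
4\Re\bigl(i\,\p\zeta\,\pb\psi\bigr)=-|\nabla\psi|^2-(\p_1\rho\,\p_2\psi-\p_2\rho\,\p_1\psi).
\]
The Jacobian of $(\rho,\psi)$, multiplied by any function of $\rho$, has zero integral. Taking real parts gives \eqref{eq:energy}.
\end{proof}

\begin{lemma}\label{lem:existence}
For every $\e>0$, equation \eqref{eq:Z} has a solution.
\end{lemma}

\begin{proof}
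We use the Leray--Schauder degree \cite[\S8]{Deimling} along the homotopy $h_t=th+(1-t)\int h$, $t\in[0,1]$. All the functions $h_t$ have the same mean and are bounded by $M$. In this proof constants may depend on $\e$, but not on $t$.

\medskip\noindent\textbf{Step 1: a priori bounds.}
Let $Z$ solve \eqref{eq:Z} with datum $h_t$. By Lemma~\ref{lem:basic}, $\e e^\rho\leq M$. Hence \eqref{eq:psi} bounds $\Delta\psi$, and therefore $\nabla\psi$, in $L^\infty$. By \eqref{eq:rho}, the positive function $n=e^{-\rho}$ solves
\[
\Delta n-2(\p_2\psi\,\p_1n-\p_1\psi\,\p_2n)+|\nabla\psi|^2n=-4\bigl(|g|-\Re(\bar\sigma h_t)\bigr),
\]
a linear equation with bounded coefficients and bounded right-hand side. Since $\int g=\int h$, we have $\max|g|\geq|\int h|>p$, that is, $\min n\leq K$. The Harnack inequality \cite[Theorems 8.17 and 8.18]{GT} gives $\max n\leq K(\min n+1)\leq K$, and $L^q$ estimates then bound $\nabla n$ in $L^\infty$. So there is $L>0$ such that every solution lies in
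\[
\mathcal O\equiv\bigl\{Z\in C^1(\T;\C):\ \min|Z|>1/L,\ \|Z\|_{C^1}<L,\ Z\text{ has a continuous logarithm}\bigr\}.
\]
This set is bounded and open, and every map in its closure has a logarithm on $\T$.

\medskip\noindent\textbf{Step 2: constant data.}
For $t=0$ the datum is a constant $h_0$. Taking $\chi=1$ in \eqref{eq:energy},
\[
\int|g|+\frac14\int e^{-\rho}|\nabla\psi|^2=\int\Re(\bar\sigma h_0)\leq|h_0|=\Bigl|\int g\Bigr|\leq\int|g| .
\]
Thus $\sigma=h_0/|h_0|$. Evaluating \eqref{eq:rho} at a maximum and at a minimum point of $\rho$ gives $|g|=|h_0|$ everywhere. So there is exactly one solution $Z$, and it is constant. The linearization of \eqref{eq:rho}--\eqref{eq:psi} at this solution is
\[
\tfrac14\Delta\dot\rho=\e e^{2\rho}\dot\rho,\qquad\tfrac14\Delta\dot\psi=e^\rho|h_0|\dot\psi,
\]
which has only the trivial solution.

\medskip\noindent\textbf{Step 3: the degree.}
Equation \eqref{eq:Z} can be written as $\Delta Z=\mathcal N_t(x,Z,\D Z)$, with $\mathcal N_t$ smooth for $Z\neq0$. The maps $\mathcal K_t(Z)=(1-\Delta)^{-1}(Z-\mathcal N_t)$ form a compact homotopy from $\overline{\mathcal O}$ to $C^1(\T;\C)$. Their fixed points are smooth by elliptic regularity, and by Step 1 none lies on $\p\mathcal O$. By Step 2, $\deg(\mathrm{Id}-\mathcal K_0,\mathcal O,0)=\pm1$. Hence $\mathcal K_1$ has a fixed point.
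\end{proof}

The next lemma shows that, in the limit $\e\to0$, the correction $v$ acts only where $|g|=p$.

\begin{lemma}\label{lem:limit}
For $0<\e<1$ let $v_\e,g_\e$ come from a solution of \eqref{eq:Z}. Then:
\begin{enumerate}
\item $\int|g_\e|\leq\int|h|$, and $\D v_\e$ is bounded in $L^4$, uniformly in $\e$;
\item there are sets $X_\e\subset\T$ such that $|g_\e|\leq p+\e^{1/3}$ outside $X_\e$, while $1_{X_\e}\D v_\e\to0$ in measure as $\e\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We drop the index $\e$, and constants are now independent of $\e$. Recall that the Beurling--Ahlfors transform $\pb f\mapsto\p f$ on $\T$ is bounded on $L^q$ for $1<q<\infty$, and that it maps $L^1$ convergence to convergence in measure \cite{CZ}. Since $|\pb v|\leq2M$, the $L^4$ bound follows. Taking $\chi=1$ in \eqref{eq:energy} gives the rest of (i), together with
\begin{equation}\label{eq:psibound}
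\int e^{-\rho}|\nabla\psi|^2\leq4M .
\end{equation}

\medskip\noindent\textbf{Step 1: weighted bounds.}
Since $\p Z=|Z|^2v$, we have
\[
0=\int\pb\bigl(|v|^2v\bar Z\bigr)=\int\bar Z\,\pb\bigl(|v|^2v\bigr)+\int|Z|^2|v|^4 .
\]
Hence $\int|Z|^2|v|^4\leq K\int|Z||v|^2|\D v|$, and the Cauchy--Schwarz inequality bounds $|Z||v|^2$ in $L^2$. Now $|Z||v|^2=e^{-\rho}|\p\zeta|^2$ and $|\nabla\rho|\leq2|\p\zeta|+|\nabla\psi|$. With \eqref{eq:psibound}, this yields
\begin{equation}\label{eq:weighted}
\int|Z||v|^2\leq K,\qquad\int|v||\nabla\rho|=\int e^{-\rho}|\p\zeta||\nabla\rho|\leq K .
\end{equation}

\medskip\noindent\textbf{Step 2: a cut-off.}
Take a smooth $\chi_0\colon\R\to[0,1]$ which vanishes on $(-\infty,\frac13]$ and equals $1$ on $[\frac23,\infty)$. Set
\[
\chi\equiv\chi_0\Bigl(\frac{\rho}{\log(1/\e)}\Bigr),\qquad X_\e\equiv\{\chi=1\}.
\]
Outside $X_\e$ we have $\e|Z|\leq\e^{1/3}$, which is the first claim in (ii). Where $\chi\neq0$ we have $|Z|\geq\e^{-1/3}$, so \eqref{eq:weighted} implies
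\begin{equation}\label{eq:small}
\int\chi|v|+\int|v||\nabla\chi|\leq K\e^{1/6}+\frac K{\log(1/\e)}\to0 .
\end{equation}

\medskip\noindent\textbf{Step 3: $\chi(g-h)\to0$ in $L^1$.}
Let $\Theta(w)$ be the difference between $w\in\C$ and its projection onto the closed disc of radius $p$. Then $\Theta$ is $1$-Lipschitz, $\Theta(g)=\e Z$, and
\[
|\Theta(w)-\Theta(w')|^2\leq\Re\Bigl[(w-w')\overline{(\Theta(w)-\Theta(w'))}\Bigr].
\]
Therefore, integrating by parts and using $|\e Z-\Theta(h)|\leq2M$,
\begin{align*}
\int\chi|\Theta(g)-\Theta(h)|^2
&\leq-\Re\int v\,\overline{\p\bigl[\chi(\e Z-\Theta(h))\bigr]}\\
&\leq-\e\int\chi|Z|^2|v|^2+K\int\bigl(\chi|v|+|v||\nabla\chi|\bigr).
\end{align*}
By \eqref{eq:small}, the left-hand side tends to zero. On $\{|h|\geq p+\delta\}$ we have $|g-h|\leq(1+2p/\delta)|\Theta(g)-\Theta(h)|$. The measure of $\{p<|h|<p+\delta\}$ tends to zero with $\delta$, and $|g-h|\leq2M$. We conclude that
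\begin{equation}\label{eq:outer}
\int_{\{|h|>p\}}\chi|g-h|\to0 .
\end{equation}
On $\{|h|\leq p\}$ we have $|h|\leq|g|$, and so
\[
|g-h|^2\leq2|g|\bigl(|g|-\Re(\bar\sigma h)\bigr)\leq2M\bigl(|g|-\Re(\bar\sigma h)\bigr).
\]
Since $|g|-\Re(\bar\sigma h)=\Re(\bar\sigma(g-h))$, identity \eqref{eq:energy} gives
\[
\int_{\{|h|\leq p\}}\chi|g-h|^2\leq2M\Bigl(\int_{\{|h|>p\}}\chi|g-h|+\int|v||\nabla\chi|\Bigr).
\]
This tends to zero by \eqref{eq:small} and \eqref{eq:outer}.

\medskip\noindent\textbf{Step 4: conclusion.}
By Step 3 and \eqref{eq:small}, $\pb(\chi v)=\chi(g-h)+v\,\pb\chi\to0$ in $L^1$. Hence $\D(\chi v)\to0$ in measure, and so does $\chi\D v=\D(\chi v)-v\otimes\nabla\chi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:comparison}]
Fix $A$ with $|A_-|>p$ and $\varphi\in C^\infty(\T;\R^2)$. Put $B=A+\D\varphi$ and $h=B_-$, so that $\int h=A_-$. Let $v_\e$ be as in Lemma~\ref{lem:limit} and set $B_\e=B+\D v_\e$. Then $|(B_\e)_-|=|g_\e|>p$ everywhere. Using that $U$ is quasiconvex, that the determinant is a null Lagrangian, and Lemma~\ref{lem:limit}(i), we find
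\[
U(A)\leq\int U(B_\e)\leq\int\Phi(B_\e)\leq\int\Phi(B)+\int\bigl(R(B_\e)-R(B)\bigr)^+ .
\]
The last integrand tends to zero in measure. On $X_\e$ this holds because $1_{X_\e}(B_\e-B)\to0$ in measure and $R$ is continuous. Outside $X_\e$ it holds because $B_\e$ is bounded in $L^4$, $|(B_\e)_-|\leq p+\e^{1/3}$, and $R$ is continuous and vanishes on $\{|A_-|\leq p\}$. The integrand is also bounded in $L^2$, so its integral tends to zero. Thus $U(A)\leq\int\Phi(A+\D\varphi)$, and \eqref{eq:dacorogna} finishes the proof.
\end{proof}

\section{A family of polyconvex functions}
\label{sec:family}

For $r\in\R$ we write
\[
C_r\equiv\cosh2r,\qquad S_r\equiv\sinh2r,\qquad P_r\equiv\operatorname{diag}(e^r,e^{-r}).
\]
Given $A\in\M$, set
\[
w_r\equiv(AP_r)_-=A_-\cosh r+A_+\sinh r,\qquad
\tilde w_r\equiv(AP_r)_+=A_+\cosh r+A_-\sinh r,
\]
and $m_r=m_r(A)\equiv|w_r|$. We also describe $A$ by the images of the two diagonals,
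\[
a\equiv Ae^{-i\pi/4},\qquad b\equiv Ae^{i\pi/4},\qquad c\equiv a\cdot b .
\]
Then $|a|^2|b|^2=c^2+(\det A)^2$, and computing $|AP_r|^2$ gives
\begin{equation}\label{eq:m}
4m_r^2=C_r(|a|^2+|b|^2)+2S_rc-2\det A .
\end{equation}

The polyconvex functions we need are
\[
f_r(A)\equiv\frac{2m_r}{\sqrt{C_r}}-\lambda_r(1+\det A),\qquad\lambda_r\equiv\int_0^rC_t^{-3/2}\dd t .
\]
To differentiate them, define real numbers $\xi,\eta$ by $\xi+i\eta=\tilde w_r\bar w_r/m_r$ if $m_r\neq0$, and by $\xi+i\eta=|\tilde w_r|$ otherwise. Then $\xi$ is the right derivative of the locally Lipschitz function $r\mapsto m_r$, and $\det A=\xi^2+\eta^2-m_r^2$. Hence the right derivative of $f_r$ is $C_r^{-3/2}J_r$, where
\begin{equation}\label{eq:J}
J_r\equiv2C_r\xi-2S_rm_r-1-\det A=(m_r-S_r)^2-(\xi-C_r)^2-\eta^2 .
\end{equation}
In particular,
\begin{equation}\label{eq:Jbound}
J_r\leq(m_r-S_r)^2-(|\tilde w_r|-C_r)^2 .
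\end{equation}
So $\{J_r>0\}$ is the disjoint union of the sets
\[
E_r^+\equiv\{J_r>0,\ m_r>S_r\},\qquad E_r^-\equiv\{J_r>0,\ m_r<S_r\}.
\]
The following lemma locates them.

\begin{lemma}\label{lem:pieces}
\leavevmode
\begin{enumerate}
\item If $0\leq r\leq t$ and $A\in E_t^+$, then $m_r>S_r$.
\item For each $r_1>0$, the union of the sets $E_t^-$ with $0\leq t\leq r_1$ is bounded.
\item If $t\in\R$, $A\in E_t^+$, $m_t>0$ and $\det A=1$, then $c>0$ and $\min\{|a|,|b|\}^2>C_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:Jbound}, $|\tilde w_t|<C_t+m_t-S_t=m_t+e^{-2t}$. With $\delta=t-r$ we have $w_r=w_t\cosh\delta-\tilde w_t\sinh\delta$, and thus
\[
m_r\geq m_te^{-\delta}-e^{-2t}\sinh\delta>S_te^{-\delta}-e^{-2t}\sinh\delta=\sinh(t+r)\geq S_r .
\]

(ii) On $E_t^-$ we have $|w_t|<S_t$ and, by \eqref{eq:Jbound}, $|\tilde w_t|<C_t+S_t$.

(iii) We omit the index $t$, and put $X=C\xi-Sm$ and $Y=Cm-S\xi$. Since $\det A=1$, we have $\xi^2+\eta^2=m^2+1$ and $J=2(X-1)$, so $X>1$. Identity \eqref{eq:m} and its derivative read
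\[
C(|a|^2+|b|^2)+2Sc=4m^2+2,\qquad S(|a|^2+|b|^2)+2Cc=4m\xi .
\]
Solving this system gives $c=2mX-S$ and $|a|^2+|b|^2=2C+4mY$. It also gives
\[
(|a|^2-|b|^2)^2=(|a|^2+|b|^2)^2-4c^2-4=(4m^2+2)^2-16m^2\xi^2-4=16m^2\eta^2 .
\]
Hence $c>2m-S>0$, and
\[
\min\{|a|,|b|\}^2=C+2m(Y-|\eta|).
\]
Now $X^2-Y^2=\xi^2-m^2=1-\eta^2$, so $|Y|>|\eta|$, and it only remains to see that $Y>0$. If $S\geq0$, then $m>S$ implies $S\xi\leq S\sqrt{m^2+1}<Cm$. If $S<0$, then $CY=m-SX>0$.
\end{proof}

We can now carry out the deformation described in the introduction.

\begin{proposition}\label{prop:sweep}
Let $0\leq r_0<r_1$, and for $r\in[r_0,r_1]$ define
\[
\Phi_r\equiv f_r+R_r,\qquad R_r\equiv\int_r^{r_1}C_t^{-3/2}J_t\,1_{E_t^+}\dd t .
\]
If $m_r(A_0)>S_r$ for all $r\in[r_0,r_1)$, then $\Phi_{r_0}^\qc(A_0)\geq f_{r_1}(A_0)$.
\end{proposition}

\begin{proof}
For $t\geq0$, the function $(t,A)\mapsto J_t(A)$ is continuous on $\{m_t>S_t\}$, and $0\leq J_t1_{E_t^+}\leq((m_t-S_t)^+)^2$. So $R_r$ is continuous and non-negative, with at most quadratic growth. By Lemma~\ref{lem:pieces}(i), it vanishes on $\{m_r\leq S_r\}$. Therefore, in the variable $AP_r$, the function $\Phi_r$ has the form required in Proposition~\ref{prop:comparison}, with $p=S_r$.

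Let $r_0\leq r<r'\leq r_1$. Then
\[
\Phi_{r'}-\Phi_r=\int_r^{r'}C_t^{-3/2}J_t\,(1-1_{E_t^+})\dd t\leq\int_r^{r'}J_t\,1_{E_t^-}\dd t .
\]
Suppose that $m_r(A)>S_r$ and that $A\in E_t^-$ for some $t\in[r,r']$. By Lemma~\ref{lem:pieces}(ii), the function $\tau\mapsto m_\tau(A)-S_\tau$ is $L$-Lipschitz on $[0,r_1]$, with $L$ depending only on $r_1$. It is positive at $r$ and negative at $t$, so \eqref{eq:Jbound} gives $J_t(A)\leq L^2(r'-r)^2$. Consequently,
\[
\Phi_{r'}^\qc-L^2(r'-r)^3\leq\Phi_{r'}-L^2(r'-r)^3\leq\Phi_r\qquad\text{on }\{m_r>S_r\}.
\]
The function on the left is quasiconvex, so Proposition~\ref{prop:comparison} yields
\[
\Phi_{r'}^\qc(A_0)\leq\Phi_r^\qc(A_0)+L^2(r'-r)^3 .
\]
Summing over finer and finer partitions of $[r_0,r_1]$, we obtain $\Phi_{r_1}^\qc(A_0)\leq\Phi_{r_0}^\qc(A_0)$. Since $\Phi_{r_1}=f_{r_1}$ is polyconvex, it is its own quasiconvex envelope.
\end{proof}

It remains to evaluate $f_r$ at the relevant matrices.

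\begin{lemma}\label{lem:value}
Let $\det A=1$, $c\geq0$ and $\min\{|a|,|b|\}^2=C_r$, with $r\geq0$. Then $c\geq S_r$, $2m_{\pm r}=c\pm S_r$, and $m_t\geq\sinh(t+r)$ for all $t\geq0$. Moreover,
\[
f_r(A)=\frac{c-S_r}{\sqrt{C_r}}+2\int_0^r\sqrt{C_t}\dd t .
\]
\end{lemma}

\begin{proof}
We have $c^2=|a|^2|b|^2-1\geq S_r^2$ and $|a|^2+|b|^2=C_r+(1+c^2)/C_r$. Thus \eqref{eq:m} gives $4m_{\pm r}^2=(c\pm S_r)^2$ and, for $t\geq0$,
\[
4m_t^2\geq2C_tC_r+2S_tS_r-2=4\sinh^2(t+r).
\]
The formula for $f_r(A)$ follows from the identity
\begin{equation}\label{eq:lambda}
\frac{S_r}{\sqrt{C_r}}-\lambda_r=\int_0^r\sqrt{C_t}\dd t,
\end{equation}
which is checked by differentiation.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

We start by verifying that $V$ is well defined.

\begin{lemma}\label{lem:gaps}
The $N$ gaps are disjoint, and their union is the set of matrices $F$ with $\det F=1$ and $|Fs|>1$ for all $s\in\Sigma$.
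\end{lemma}

\begin{proof}
Let $s,s'$ be the endpoints of an arc of length $\theta$. Suppose that $\det F=1$ and $|Fs|,|Fs'|>1$. Then $(Fs\cdot Fs')^2=|Fs|^2|Fs'|^2-\sin^2\theta>\cos^2\theta$. It follows that
\[
|F(xs+ys')|>|xs+ys'|\qquad\text{whenever }(x,y)\neq0\text{ and }xy\,(Fs\cdot Fs')\geq0 .
\]
Consider the unit vectors $e$ with $|Fe|\leq1$, which exist because $\det F=1$. If $Fs\cdot Fs'<0$, all of them lie in the open arc or in its opposite. If $Fs\cdot Fs'>0$, none of them does. Both claims follow.
\end{proof}

Next we adapt the coordinates to a given gap $G(s,s')$. We order $s,s'$ so that $\det(s,s')=d=\sin\theta$, and define a unimodular matrix $T$ by
\[
Te^{-i\pi/4}=-\frac{s'}{\sqrt d},\qquad Te^{i\pi/4}=\frac s{\sqrt d}.
\]
We write $A=FT$ and, for any function $U$, we put $\widehat U(A)\equiv\sqrt d\,U(F)$. Define $\tau\in\R$ and $r_0\geq0$ by
\[
S_\tau=\cot\theta,\qquad r_0=|\tau|,\qquad\text{so that}\quad C_{r_0}=1/d .
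\]
The gap then becomes
\[
G\equiv\bigl\{A:\det A=1,\ c>0,\ \min\{|a|,|b|\}^2>C_{r_0}\bigr\},
\]
and we let $\overline G$ be the set defined by the corresponding non-strict inequalities. By \eqref{eq:m} we have $m_\tau(T)=0$, so $TP_\tau$ is a rotation and $m_\tau(A)=|F_-|$. Hence
\begin{equation}\label{eq:What}
\widehat W=\frac{2m_\tau}{\sqrt{C_{r_0}}}\qquad\text{wherever $\widehat W$ is finite.}
\end{equation}

Set $\kappa\equiv(S_\tau+S_{r_0})/\sqrt{C_{r_0}}=2\sqrt d\max\{\cot\theta,0\}$. If $A\in G$ and $\min\{|a|,|b|\}^2=C_r$ with $r>r_0$, then $\alpha^2=dC_r$ and $|Fs\cdot Fs'|=dc$. Changing variables accordingly in \eqref{eq:V}, we get
\begin{equation}\label{eq:Vhat}
\widehat V(A)=\kappa+2\int_{r_0}^r\sqrt{C_t}\dd t+\frac{c-S_r}{\sqrt{C_r}} .
\end{equation}
If instead $A\in\overline G$ and $\min\{|a|,|b|\}^2=C_{r_0}$, then $\widehat W(A)$ is finite, and \eqref{eq:What} and Lemma~\ref{lem:value} give
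\begin{equation}\label{eq:boundary}
\widehat W(A)=\kappa+\frac{c-S_{r_0}}{\sqrt{C_{r_0}}} .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Since $W^\qc\leq W^\rc$, it suffices to show that $V\leq W^\qc$ and $W^\rc\leq V$.

\medskip\noindent\textbf{Step 1: the lower bound.}
For every $k>0$, the function $2|F_-|+k|\det F-1|$ is polyconvex and lies below $W$. This proves $V\leq W^\qc$ outside the gaps.

Now let $A_0\in G$, and let $r_1>r_0$ be such that $\min\{|a|,|b|\}^2=C_{r_1}$ at $A_0$. Take $\Phi_{r_0}$ as in Proposition~\ref{prop:sweep}, and set
\[
\mu\equiv\kappa-2\int_0^{r_0}\sqrt{C_t}\dd t=\frac{S_\tau-S_{r_0}}{\sqrt{C_{r_0}}}+2\lambda_{r_0},
\]
where we used \eqref{eq:lambda}. We claim that
\begin{equation}\label{eq:minorant}
\Phi_{r_0}+\mu\leq\widehat W .
\end{equation}
Let $\widehat W(A)<\infty$. Then $\det A=1$, and $A\notin G$ by Lemma~\ref{lem:gaps}. By Lemma~\ref{lem:pieces}(iii), $A\notin E_t^+$ for all $t\geq r_0$. Thus $R_{r_0}(A)=0$ and
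\[
\Phi_{r_0}(A)+\mu=\frac{2m_{r_0}+S_\tau-S_{r_0}}{\sqrt{C_{r_0}}} .
\]
If $\tau\geq0$, this equals $\widehat W(A)$ by \eqref{eq:What}. If $\tau=-r_0<0$, we have to check that $m_{r_0}\leq m_\tau+S_{r_0}$. From $w_{r_0}=C_{r_0}w_\tau+S_{r_0}\tilde w_\tau$, $|\tilde w_\tau|^2=m_\tau^2+1$ and \eqref{eq:J} we obtain
\[
m_{r_0}^2-(m_\tau+S_{r_0})^2=S_{r_0}m_\tau J_\tau .
\]
If this were positive, then $m_\tau>0>S_\tau$ and $J_\tau>0$, and Lemma~\ref{lem:pieces}(iii) would give $A\in G$. So \eqref{eq:minorant} holds.

By Lemma~\ref{lem:value}, $m_r(A_0)\geq\sinh(r+r_1)>S_r$ for $0\leq r<r_1$. Hence \eqref{eq:minorant}, Proposition~\ref{prop:sweep}, Lemma~\ref{lem:value} and \eqref{eq:Vhat} yield
\[
\widehat{W^\qc}(A_0)\geq\Phi_{r_0}^\qc(A_0)+\mu\geq f_{r_1}(A_0)+\mu=\widehat V(A_0).
\]

\medskip\noindent\textbf{Step 2: the upper bound outside the gaps.}
Let $U\leq W$ be rank-one convex. We use the simple laminate of \cite{CT}. Suppose that $\det F=1$ and $|Fs|\leq1$ for some $s\in\Sigma$. If $|Fs|=1$, then $U(F)\leq W(F)=V(F)$. Otherwise, choose a unit vector $e$ with $|Fe|=1$. Then $F=F_1$, where $F_t=Q(\mathrm{Id}+t\gamma\,e\otimes e^\perp)$ with $Q\in\mathrm{SO}(2)$ and $|\gamma|=2|F_-|$. The convex quadratic $t\mapsto|F_ts|^2$ equals $1$ at $t=0$ and is less than $1$ at $t=1$, so it equals $1$ again at some $t_*>1$. As $W(F_0)=0$ and $W(F_{t_*})=t_*|\gamma|$, we get $U(F)\leq|\gamma|=V(F)$.

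\medskip\noindent\textbf{Step 3: the upper bound in the gaps.}
For orthogonal systems this bound is due to \cite{ACD}; we prove it for an arbitrary angle. We regard $\widehat U$ as a function of $(a,b)$.

Let $(a,b)\in\overline G$. The rank-one line $t\mapsto(a+t(a+b),\,b-t(a+b))$ has determinant $1$ and keeps $a+b$ fixed, and along it $c\to-\infty$ as $|t|\to\infty$. So it leaves $\overline G$ in both directions. At the two exit points one of the vectors has length $\sqrt{C_{r_0}}$; this is also true if $c=0$ there, since then $|a||b|=1$. At such a point $c\leq\sqrt{C_{r_0}}\,(\sqrt{C_{r_0}}+|a+b|)$. By \eqref{eq:boundary} and convexity,
\[
\widehat U(a,b)\leq\kappa+\sqrt{C_{r_0}}+|a+b|\qquad\text{on }\overline G .
\]
The rank-one rays $(a,b+ta)$ and $(a+tb,b)$, $t\geq0$, stay in $\overline G$. A convex function on a ray grows no faster than its slope at infinity, so
\begin{equation}\label{eq:rays}
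\widehat U(a,b+ta)\leq\widehat U(a,b)+t|a|,\qquad
\widehat U(a+tb,b)\leq\widehat U(a,b)+t|b| .
\end{equation}
In words: raising $c$ by $\delta$ along such a ray costs at most $\delta$ divided by the length of the vector that is kept fixed.

For $r\geq r_0$, let $\omega(r)$ be the supremum of $\widehat U$ over $\mathrm{SO}(2)P_r$, which is the set of unimodular matrices with $|a|^2=|b|^2=C_r$ and $c=S_r$. By \eqref{eq:boundary}, $\omega(r_0)\leq\kappa$. Any $A\in\overline G$ with $\min\{|a|,|b|\}^2=C_r$ lies on one of the above rays issuing from $\mathrm{SO}(2)P_r$, with the shorter vector fixed. Hence
\begin{equation}\label{eq:omega}
\widehat U(A)\leq\omega(r)+\frac{c-S_r}{\sqrt{C_r}} .
\end{equation}
For $r'>r$, any matrix in $\mathrm{SO}(2)P_{r'}$ lies on a ray, with $b$ fixed, issuing from a matrix with $|a|^2=C_r$, $|b|^2=C_{r'}$ and $c=c'\equiv\sqrt{C_rC_{r'}-1}\in[S_r,S_{r'}]$. By \eqref{eq:rays} and \eqref{eq:omega},
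\[
\omega(r')\leq\omega(r)+\frac{c'-S_r}{\sqrt{C_r}}+\frac{S_{r'}-c'}{\sqrt{C_{r'}}}\leq\omega(r)+\frac{S_{r'}-S_r}{\sqrt{C_r}} .
\]
Summing over finer and finer partitions gives $\omega(r)\leq\kappa+2\int_{r_0}^r\sqrt{C_t}\dd t$. Inserting this into \eqref{eq:omega} and comparing with \eqref{eq:Vhat}, we conclude that $\widehat U\leq\widehat V$ on $G$.
\end{proof}

\section{Proofs of the corollaries}

\begin{proof}[Proof of Corollary~\ref{cor:orthogonal}]
By Lemma~\ref{lem:gaps}, $F$ lies in $G(e_1,e_2)$ or in $G(e_2,-e_1)$. In both cases $\theta=\pi/2$ and $d=1$, and \eqref{eq:V} is the stated formula.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cell}]
The first inequality holds because $V\leq W$. If $U\colon\M\to\R$ is quasiconvex and $U\leq W$, then $U\leq V$ by Theorem~\ref{thm:main}, and so
\[
\int_\Omega V(\D u)\dd x\geq\int_\Omega U(\D u)\dd x\geq|\Omega|\,U(F).
\]
Taking the supremum over $U$ gives the second inequality.
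\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:pc}]
In the coordinates of Section~\ref{sec:proof} we have $FT=QP_r$, with $Q\in\mathrm{SO}(2)$ and $r>r_0$. Let $a_t,b_t$ be the two vectors associated with $QP_t$. They trace arcs of hyperbolas, with speed $|\p_ta_t|=|\p_tb_t|=\sqrt{C_t}$. By \eqref{eq:Vhat}, $\widehat V(QP_r)-\kappa$ is the sum of the lengths of these two arcs between $t=r_0$ and $t=r$.

Let $\ell\leq\widehat W$ be an affine function of $(A,\det A)$. On $\{\det A=1\}$ it has the form $\ell_0+x\cdot a+y\cdot b$. For any unimodular $(a,b)$ with $|a|^2=C_{r_0}$, identity \eqref{eq:boundary} gives $\widehat W(a,b+ta)=t|a|+O(1)$ as $t\to+\infty$. Since the direction of $a$ is arbitrary, $|y|\leq1$, and in the same way $|x|\leq1$. As $\widehat W(QP_{r_0})=\kappa$, we get
\[
\ell(QP_r)\leq\kappa+|a_r-a_{r_0}|+|b_r-b_{r_0}| .
\]
The right-hand side does not depend on $\ell$. It is strictly less than $\widehat V(QP_r)$, because a chord of a hyperbola is shorter than the corresponding arc.
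\end{proof}

\end{document}
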